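\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\TT{{\mathbb T}}
\def\cO{{\mathcal O}}
\def\cF{{\mathcal F}}
\def\cS{{\mathcal S}}

\begin{document}

\title[Codimension one Nil-Anosov actions]{Codimension one Nil-Anosov actions, one circle at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a nilpotent Lie group of dimension $k$ act in an Anosov way on a closed manifold of dimension $k+n$, with one-dimensional unstable bundle. We give a short proof of the theorem of Barbot and Maquera: the action is a Nil-extension over an abelian Anosov action, it is transitive if $n\geq 3$, and it is a Nil-extension over an Anosov flow if $n=2$. The proof uses no spectral decomposition and does not assume Verjovsky's theorem. The two statements about extensions hold when the unstable bundle is orientable. We show that they can fail otherwise, and we determine exactly when they do.
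\end{abstract}

\maketitle

\section{Introduction}

An Anosov action of a Lie group is a locally free action in which some element is normally hyperbolic to the orbits. It has codimension one when the unstable bundle $E^{uu}$ of this element is a line bundle. For flows, Verjovsky \cite{verjovsky} proved transitivity on manifolds of dimension at least four, after the work of Newhouse \cite{newhouse} on diffeomorphisms. Transitivity can fail in dimension three \cite{FW}. Verjovsky's conjecture that the higher-dimensional flows are all suspensions was recently disproved by Fenley, Mann and Potrie \cite{FMP}.

Barbot and Maquera extended the transitivity theorem to actions of $\RR^k$ in \cite{BM1}. In \cite{BM2} they showed that nilpotent groups bring nothing new in codimension one, and they reproved a result of Arakawa's thesis on actions of $\RR^k$ in dimension $k+2$. Our purpose is to give a simpler proof of these results, which are Theorems 5, 6 and 7 of \cite{BM2}. (All references to that paper are to its arXiv version.)

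\begin{maintheorem}
Let $\phi$ be a codimension one Anosov action of a simply connected nilpotent Lie group $N$ of dimension $k$ on a closed connected manifold $M$ of dimension $k+n$.
\begin{enumerate}
\item If $n\geq 3$, then $\phi$ is topologically transitive, its compact orbits are dense, and its nonwandering set is $M$.
\item If $E^{uu}$ is orientable, then $\phi$ is a Nil-extension over a codimension one Anosov action of the abelian group $N/[N,N]$.
\item If $E^{uu}$ is orientable and $n=2$, then $\phi$ is a Nil-extension over an Anosov flow on a closed $3$-manifold.
\end{enumerate}
\end{maintheorem}

Orientability is not assumed in \cite{BM2}, but without it (2) and (3) are false: Example~\ref{ex} is a counterexample to both. The reason is that the torus action in \cite[Lemma 3]{BM2} need not be free. Proposition~\ref{pro:nonor} gives a necessary and sufficient condition in the non-orientable case, so we obtain the statements of \cite{BM2} in every case in which they are true.

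The route of \cite{BM2} goes through Mahler's criterion, a spectral decomposition theorem, a graph of basic sets, and the injectivity of the holonomy of the weak foliations. Transitivity is then deduced from the case of flows or from \cite{BM1}. We use none of these. Our proof rests on one rigidity statement (Proposition~\ref{pro:rigid}):
\begin{center}
\emph{a central element which fixes a point with eigenvalue $1$ on $E^{uu}$ acts trivially.}
\end{center}
Such an element generates a free circle action, and we divide by it. If $N$ is not abelian, a commutator in the isotropy group of a compact orbit is an element of this kind. If $N$ is abelian, $n=2$ and $k\geq2$, a homoclinic point produces one. So (2) and (3) follow from the same induction. The rigidity statement is local when $n=2$. When $n\geq3$ it follows at once from the density of the weak unstable leaves, which we therefore prove first.

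Several ingredients are borrowed. The invariance of the splitting and the compactness of periodic orbits were announced by Hirsch \cite{hirsch} and proved in \cite{BM2}. We keep the normalizer argument of \cite{BM2} for both, with a pigeonhole argument in place of Mahler's criterion. Lemma~\ref{le:closing} is a simple case of the usual closing lemma, and Lemma~\ref{le:linear} is the classical affine structure on unstable leaves \cite{ghys,BM1}. The proof of Theorem~\ref{th:minimal} follows the strategy of Newhouse and Verjovsky, with the Jordan sphere argument found in \cite{barbot,matsumoto,BM1}. The difference is that we run it in $M$ itself. It then needs neither the orbit space of the universal cover nor a prior reduction of the group.

Section~\ref{sec:prelim} contains the standard facts that we quote. Section~\ref{sec:compact} deals with compact orbits. The three parts of the Main Theorem are Corollary~\ref{cor:transitive} and Theorems~\ref{th:abelian} and~\ref{th:flow} in Section~\ref{sec:codim}.

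\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions and notations}
Throughout, $N$ is a connected, simply connected nilpotent Lie group, and $\phi$ is a smooth locally free action of $N$ on a closed connected Riemannian manifold $M$. We write $gx$ for $\phi(g,x)$, $\Delta_x$ for the isotropy group of $x$, and $T\cO$ for the bundle tangent to the orbits.

We fix an \emph{Anosov element} $a=\exp\mathfrak a$. This means that there is a continuous $Da$-invariant splitting
$$TM=E^{ss}\oplus T\cO\oplus E^{uu}$$
such that $\|Da^m|_{E^{ss}}\|$ and $\|Da^{-m}|_{E^{uu}}\|$ decay exponentially as $m\to+\infty$. On $T\cO$ the map $Da^m$ is given by the unipotent map $\mathrm{Ad}(a^m)$, which grows polynomially. The domination conditions of normal hyperbolicity are therefore automatic.

By \cite{HPS}, the splitting is H\"older continuous, and $E^{ss}$, $E^{uu}$ are tangent to continuous foliations $\cF^{ss}$, $\cF^{uu}$. Their leaves are smooth, complete, and diffeomorphic to Euclidean spaces, and a $C^1$ path tangent to one of the two bundles stays in a leaf. We write $\cF^{ss}_r(x)$ and $\cF^{uu}_r(x)$ for the balls of radius $r$ in the leaves.

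\subsection{Nilpotent groups}
A proper subgroup of a nilpotent group is strictly contained in its normalizer, and the same holds for Lie subalgebras. We also use the following classical facts \cite[Chapter II]{raghu}.
\begin{itemize}
\item[(N1)] Every discrete subgroup of $N$ is a cocompact lattice in some closed connected subgroup of $N$.
\item[(N2)] If $\Delta$ is a lattice of $N$, then every element commuting with $\Delta$ is central in $N$, and every morphism $\Delta\to\RR$ extends to a continuous morphism $N\to\RR$.
\end{itemize}

\begin{lemma}\label{le:fixed}
Let a nilpotent group $\Gamma$ act on a set. If some element of $\Gamma$ has exactly one fixed point $q$, then $\Gamma$ fixes $q$.
\end{lemma}

\begin{proof}
The stabilizer of $q$ has no other fixed point, so its normalizer fixes $q$. Being its own normalizer, the stabilizer is $\Gamma$.
\end{proof}

\subsection{The invariant foliations}

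\begin{lemma}\label{le:invariant}
The group $N$ preserves $E^{ss}$ and $E^{uu}$, hence also $\cF^{ss}$ and $\cF^{uu}$.
\end{lemma}

\begin{proof}
Under iteration by $Da$, the direction of any vector outside $E^{ss}$ tends to $T\cO\oplus E^{uu}$. So $E^{ss}$ is the only $a$-invariant subbundle uniformly close to $E^{ss}$, and likewise for $E^{uu}$. It follows that if $g$ is close to $e$ and $g^{-1}ag$ preserves the splitting, then so does $g$.

Let $\mathfrak h$ be the Lie algebra of the closed subgroup preserving the splitting. Taking $g=\exp t\mathfrak a$ shows that $\mathfrak a\in\mathfrak h$. Taking $g=\exp tY$, with $Y$ in the normalizer of $\mathfrak h$, then shows that $Y\in\mathfrak h$. So $\mathfrak h$ is the whole Lie algebra.
\end{proof}

The weak foliations have leaves $\cF^s(x)=N\cF^{ss}(x)$ and $\cF^u(x)=N\cF^{uu}(x)$. A \emph{stable plaque} is a set $U\cF^{ss}_\delta(x)$, where $\delta$ and the neighborhood $U$ of $e$ are small. Unstable plaques are defined in the same way. The pairs $(\cF^s,\cF^{uu})$ and $(\cF^u,\cF^{ss})$ are transverse and of complementary dimensions, so each has a local product structure at a uniform scale \cite{HPS}.

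\subsection{Nil-extensions}

\begin{definition}[\cite{BM2}]
Let $H$ be a closed normal subgroup of $N$. The action $\phi$ is a \emph{Nil-extension}, with fiber group $H$, over an action of $N/H$ on a manifold $\overline M$ if there is an equivariant map $\pi:M\to\overline M$ whose fibers are the $H$-orbits, and the groups $H_x=H\cap\Delta_x$ are lattices of $H$ depending continuously on $x$.
\end{definition}

\begin{remark}\label{rk:submersion}
The condition on $H_x$ holds whenever $\pi$ is a smooth submersion. Indeed, the fibers are compact, so $H_x$ is a lattice. As $x'\to x$, limits of elements of $H_{x'}$ lie in $H_x$. Conversely, if $h\in H_x$, then $x'$ and $hx'$ are close points of one fiber. They differ by a small element of $H$, so $H_{x'}$ has an element close to $h$. All the extensions that we construct are submersions, and so they can be composed.
\end{remark}

\section{Compact orbits}\label{sec:compact}

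For $g\in N$, put
$$\mu(g)=\sup_{x\in M}\max\big(\|Dg|_{E^{ss}_x}\|,\ \|Dg^{-1}|_{E^{uu}_x}\|\big),\qquad \cS=\{g\in N:\mu(g)<1/2\}.$$
The function $\mu$ is continuous and submultiplicative, $\mu(e)=1$, and $\mu(a^m)\to0$. We call a point \emph{periodic} if it is fixed by an element of $\cS$. The contraction principle gives:
\begin{equation}\label{eq:banach}
\text{if $b\in\cS$ and $by\in\cF^{ss}_r(y)$, then $b$ has a unique fixed point in $\cF^{ss}(y)$, lying in $\cF^{ss}_{2r}(y)$.}
\end{equation}

\begin{proposition}\label{pro:compact}
If $p$ is periodic, then $\Delta_p$ is a cocompact lattice of $N$.
\end{proposition}

\begin{proof}
For a compact set $K\subset\cS$, let $X_K$ be the compact set of points fixed by some element of $K$. We first show that $X_K$ is covered by finitely many compact pieces of orbits.

Suppose that $g_jx_j=x_j$, with $x_j\to x$ and $g_j\to g$ in $K$. Take a small disc $D$ through $x$ transverse to the orbits. The map $g$, followed by the local projection onto $D$ along the orbits, has a hyperbolic fixed point at $x$, and this fixed point is isolated. Write $x_j=u_jy_j$ with $y_j\in D$ and $u_j\to e$. Then $y_j$ is fixed by $u_j^{-1}g_ju_j$, which tends to $g$. So $y_j$ is a fixed point of the map above, and $y_j=x$ for large $j$. Thus, near each of its points, $X_K$ lies in one local orbit. This proves the assertion, and it follows that
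\begin{equation}\label{eq:XK}
X_K\cap Np\subset Cp\quad\text{for some compact set } C\subset N.
\end{equation}

Now pick $b\in\Delta_p\cap\cS$. By (N1), $\Delta_p$ is a cocompact lattice in a closed connected subgroup $L$. Suppose that $L\neq N$. Then $L$ is normal in a strictly larger closed connected subgroup $L'$, and $L'/L$ is not compact.

Conjugation by $g\in L'$ is unipotent, so it preserves the Haar measure of $L$. The orbits $Lgp\simeq L/g\Delta_pg^{-1}$ therefore all have the same finite volume $v$. Choose a compact neighborhood $V$ of $e$ in $L$, so small that $u\mapsto ux$ is injective on $V$ for all $x\in M$, and that $V^{-1}b^jV\subset\cS$ for all $j\geq1$. Fix $m>v/\mathrm{vol}(V)$. For each $g\in L'$, two of the sets $b^iVgp$ with $0\leq i\leq m$ must meet. Hence
$$L'p\subset X_K,\qquad\text{where } K=\bigcup_{j=1}^mV^{-1}b^jV .$$
By \eqref{eq:XK}, $L'\subset C\Delta_p\subset CL$. So $L'/L$ is compact, a contradiction.
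\end{proof}

\section{Actions of codimension one}\label{sec:codim}

From now on $E^{uu}$ has dimension one, so that $E^{ss}$ has dimension $n-1$. Until \S\ref{sub:nonor} we assume, unless otherwise stated, that
\begin{center}
\textbf{$E^{uu}$ is oriented.}
\end{center}
The connected group $N$ preserves this orientation. If $g$ fixes $x$, we denote by $\lambda(g,x)$ its eigenvalue on $E^{uu}_x$.

\begin{remark}\label{rk:closed}
No leaf of $\cF^u$ is closed in $M$. Such a leaf would be a compact $a$-invariant manifold, and since $\det\mathrm{Ad}(a)=1$, a large power of $a$ would strictly increase its volume. In particular $E^{ss}\neq0$, that is, $n\geq2$. In the same way, no leaf of $\cF^s$ is closed.
\end{remark}

\subsection{Periodic points}

\begin{lemma}\label{le:closing}
For every $\varepsilon>0$ there is $\delta>0$ with the following property. If $\mu(g)<\delta$ and $d(x,gx)<\delta$, then the closure of $\cF^s(x)$ contains a periodic point within distance $\varepsilon$ of $x$. In particular, every nonempty closed $\cF^s$-saturated set contains a periodic point.
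\end{lemma}

\begin{proof}
Fix a small $\eta<\varepsilon/3$, and let $I$ be the closed arc of radius $\eta$ around $x$ in $\cF^{uu}(x)$. For small $\delta$, sliding along stable plaques defines an increasing map $h:I\to\cF^{uu}_1(gx)$, whose displacement tends to $0$ with $\delta$. Then $\theta=g^{-1}h$ is a continuous increasing map from $I$ to itself, and it preserves every leaf of $\cF^s$. The monotone sequence $\theta^j(x)$ converges to a fixed point $y$ of $\theta$ in the closure of $\cF^s(x)$. The point $gy=h(y)$ lies in the stable plaque of $y$, so $ugy\in\cF^{ss}_\eta(y)$ for some $u$ close to $e$. Apply \eqref{eq:banach} to $ug\in\cS$.

For the last assertion, note that the $a$-orbit of any point of the set contains two points $x$ and $a^mx$ as close as we wish, with $m$ as large as we wish.
\end{proof}

\subsection{Transitivity}

We need a way to describe the holonomy of $\cF^u$ between strong stable leaves. An \emph{unstable path} is a path $c:[0,1]\to M$ in a leaf of $\cF^u$. It is \emph{increasing} if its coordinate transverse to $\cF^s$ is locally strictly increasing. Two unstable paths $c$, $c'$ are \emph{parallel} if $c'(t)\in\cF^{ss}(c(t))$ for all $t$, at bounded distance from $c(t)$ in this leaf. This is an equivalence relation.

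A large power of $a$ makes that distance uniformly small. The local product structure then gives the following properties.
\begin{itemize}
\item[(P1)] A path parallel to $c$ is determined by its value at any one time. It is increasing if $c$ is.
\item[(P2)] The origins of the paths parallel to $c$ form an open subset of $\cF^{ss}(c(0))$, and the value at time $t$ depends continuously on the origin.
\item[(P3)] Let $B\subset\cF^{ss}(c(t))$ be compact. There is a neighborhood of $t$ on which every point of $B$ can be continued to a path parallel to $c$. For $t'$ in this neighborhood, we obtain an embedding $h_{t,t'}:B\to\cF^{ss}(c(t'))$.
\end{itemize}
Since $N$ preserves the foliations, we also have:
\begin{itemize}
\item[(P4)] Multiplying paths pointwise by a path $g(t)$ in $N$ preserves parallelism and the property of being increasing. For every unstable path $c$, there is a path $g(t)$ with $g(0)=e$ such that $g(t)c(t)$ stays in $\cF^{uu}(c(0))$.
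\end{itemize}
The last statement is clear inside a plaque, and follows in general by subdividing $[0,1]$.

\begin{theorem}\label{th:minimal}
If $n\geq3$, then every leaf of $\cF^s$ is dense.
\end{theorem}

\begin{proof}
Suppose that $R\neq M$ is a nonempty closed $\cF^s$-saturated set. Let $\cF^{uu}_+(x)$ denote the open half-leaf above $x$. Call $x\in R$ \emph{free} if $\cF^{uu}_+(x)$ does not meet $R$. The set of free points is $N$-invariant.

\smallskip
\emph{Step 1: there is a free point.} Since $R$ is not open, it is not $\cF^{uu}$-saturated. Reversing the orientation if necessary, we find $x\in R$ and an arc $]x,x']\subset\cF^{uu}_+(x)$ disjoint from $R$. Let $p$ be a limit of points $a^{m_j}x$ with $m_j\to+\infty$. If $\cF^{uu}_+(p)$ contained a point of $R$, the stable plaque of that point would cross $\cF^{uu}_+(a^{m_j}x)$ at bounded distance from $a^{m_j}x$. This is impossible, because the lengths of the arcs $a^{m_j}]x,x']$ tend to infinity. So $p$ is free.

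\smallskip
\emph{Step 2: $p$ is the only free point of $L=\cF^{ss}(p)$.} Two nearby free points lie in the same stable plaque, since otherwise the half-leaf above the lower one would meet the plaque of the upper one.

Let $y\in L$ be free, and put $y_m=a^{-m}y$. Choose $m'>m$, with $m$ and $m'-m$ large, such that $y_m$ and $y_{m'}$ are close. Then $uy_m\in\cF^{ss}_1(y_{m'})$ for some $u$ close to $e$. By \eqref{eq:banach}, the element $b=ua^{m'-m}$ has a unique fixed point in $\cF^{ss}(y_{m'})$, within distance $2$ of $y_{m'}$. Therefore $a^{m'}ba^{-m'}$ preserves $L$ and has a unique fixed point $q$ in $L$, within distance $2\mu(a^{m'})$ of $y$.

By Lemma~\ref{le:fixed}, $q$ is the unique point of $L$ fixed by the whole stabilizer of $L$ in $N$. So $q$ depends neither on $m,m'$ nor on $y$. Letting $m'\to\infty$ gives $y=q$ for every free $y\in L$, and in particular $p=q$.

\smallskip
\emph{Step 3: bridges.} A \emph{bridge} is an increasing unstable path which lies in $R$ at times $0$ and $1$ and at no other time. A path parallel to a bridge is a bridge. By (P4), every bridge issuing from $y$ is obtained from the arc joining $y$ to the first point of $R$ in $\cF^{uu}_+(y)$, by reparametrizing and multiplying by a path in $N$ starting at $e$. In particular, no bridge issues from $p$.

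On the other hand, a bridge issues from every $y\in L\setminus\{p\}$. Indeed, by (P3), a short initial arc of $\cF^{uu}_+(p)$ has a parallel path issuing from $y$. By (P4), an initial arc of $\cF^{uu}_+(y)$ is then disjoint from $R$. Since $y$ is not free, $\cF^{uu}_+(y)$ has a first point in $R$.

Declare two points of $L\setminus\{p\}$ equivalent if they are the origins of parallel bridges. The description of the bridges issuing from a given point, together with (P4), shows that this relation is transitive. Its classes are open by (P2). As $L\simeq\RR^{n-1}$ and $n\geq3$, the set $L\setminus\{p\}$ is connected. So there is one bridge $c$ such that every point of $L\setminus\{p\}$ is the origin of a path parallel to $c$.

\smallskip
\emph{Step 4: filling a sphere.} Let $\Sigma_0$ be the boundary of a closed ball of $L$ centered at $p$, for an identification $L\simeq\RR^{n-1}$. By (P1) and (P2), the paths parallel to $c$ carry $\Sigma_0$ to an embedded sphere $\Sigma_t$ in $\cF^{ss}(c(t))\simeq\RR^{n-1}$. By the Jordan--Brouwer theorem, the complement of $\Sigma_t$ has exactly one bounded component $D_t$.

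Apply (P3) to a ball containing $\overline{D_t}$. For $t'$ close to $t$, the embedding $h_{t,t'}$ maps $\Sigma_t$ onto $\Sigma_{t'}$. By invariance of domain, it maps $D_t$ onto a bounded connected open set with frontier $\Sigma_{t'}$, that is, onto $D_{t'}$. By compactness of $[0,1]$, finitely many of these maps and their inverses continue every point of $D_0$ to a path parallel to the whole of $c$. But $p\in D_0$, so a bridge issues from $p$. This is a contradiction.
\end{proof}

\begin{corollary}\label{cor:transitive}
Let $n\geq3$, and let $E^{uu}$ be orientable or not. Then every leaf of $\cF^u$ is dense, $\phi$ is topologically transitive, the compact orbits are dense, and every point is nonwandering for the flow of $\mathfrak a$.
\end{corollary}

\begin{proof}
The action lifts to the orientation cover of $E^{uu}$, and the conclusions pass to the quotient. So we may assume that $E^{uu}$ is oriented.

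By Theorem~\ref{th:minimal}, $N\cF^{uu}(y)$ meets $\cF^{ss}(y')$ for all $y,y'$. These intersections are transverse, so they persist when $y,y'$ are perturbed. By compactness, there are $r>0$ and a compact set $C\subset N$ such that $C\cF^{uu}_r(y)$ meets $\cF^{ss}_r(y')$ for all $y,y'$.

Given $x,x'\in M$ and $\varepsilon>0$, take $y=a^mx$ and $y'=a^{-m}x'$ with $m$ large. We obtain $g\in a^mCa^m$ which sends a point of $\cF^{uu}_\varepsilon(x)$ into $\cF^{ss}_\varepsilon(x')$, and $\mu(g)$ is as small as we wish. This proves that $\cF^u(x)$ is dense and that $\phi$ is transitive. With $x'=x$, Lemma~\ref{le:closing} shows that periodic points are dense. Their orbits are compact by Proposition~\ref{pro:compact}. On a compact orbit the flow of $\mathfrak a$ preserves a finite volume, so all these points are nonwandering, and the nonwandering set is closed.
\end{proof}

\subsection{Central elements}

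\begin{lemma}\label{le:linear}
For every $x$ there is a homeomorphism $\ell$ from $\cF^{uu}(x)$ onto an open interval, with $\ell(x)=0$, such that $\ell(\gamma y)=\lambda(\gamma,x)\ell(y)$ for every central element $\gamma$ fixing $x$. If $n=2$, the same holds for $\cF^{ss}(x)$, with the eigenvalue on $E^{ss}_x$.
\end{lemma}

\begin{proof}
Put $J_m(w)=\|Da^{-m}|_{E^{uu}_w}\|$. The function $\log J_1$ is H\"older, and $a^{-1}$ contracts $\cF^{uu}$ exponentially. So $J_m(w)/J_m(x)$ converges, locally uniformly on $\cF^{uu}(x)$, to a continuous positive function $f(w)$. Let $\ell(y)=\int_x^yf$, the integral being taken with respect to signed arc length.

Put $j(w)=\|D\gamma|_{E^{uu}_w}\|$. Since $\gamma$ commutes with $a$,
$$J_m(\gamma w)\,j(w)=j(a^{-m}w)\,J_m(w).$$
For $w=x$ this gives $j(a^{-m}x)=j(x)$. So $j(a^{-m}w)\to j(x)$ for all $w\in\cF^{uu}(x)$, by uniform continuity of $j$. Dividing by $J_m(x)$ and passing to the limit, we get $f(\gamma w)j(w)=j(x)f(w)$, and it remains to integrate. The stable case is symmetric; a negative eigenvalue only reverses the sign of the integral.
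\end{proof}

\begin{proposition}\label{pro:rigid}
If a central element $\gamma$ fixes a point $x$ and $\lambda(\gamma,x)=1$, then $\gamma$ acts trivially on $M$.
\end{proposition}

\begin{proof}
By Lemma~\ref{le:linear}, $\gamma$ fixes $\cF^{uu}(x)$ pointwise. Being central, it fixes $\cF^u(x)$ pointwise. If $n\geq3$, this leaf is dense and we are done.

Let $n=2$. The set $F$ of fixed points $y$ of $\gamma$ with $\lambda(\gamma,y)=1$ is closed and nonempty. It is $\cF^u$-saturated, by what we have just seen. Let $F_0\subset F$ be the closed subset where the eigenvalue on $E^{ss}$ is also $1$.

By Lemma~\ref{le:linear}, a point $y\in F\setminus F_0$ is the only fixed point of $\gamma$ in $\cF^{ss}(y)$, so near $y$ the set $F$ is a single unstable plaque. If $F_0$ were empty, the leaves in $F$ would thus be closed, contrary to Remark~\ref{rk:closed}. So $F_0\neq\emptyset$. If $y\in F_0$, then $\gamma$ fixes both $\cF^u(y)$ and $\cF^{ss}(y)$ pointwise. By the local product structure, it is the identity near $y$. Hence $F_0$ is open, and $F_0=M$.
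\end{proof}

\begin{corollary}\label{cor:circle}
Let $\gamma\neq e$ be as in Proposition~\ref{pro:rigid}, and let $Z$ be the one-parameter subgroup through $\gamma$. Then the $Z$-orbits are the fibers of a smooth principal circle bundle $M\to\overline M$. The induced action of $N/Z$ on $\overline M$ is a codimension one Anosov action, with the same $n$ and with oriented unstable bundle.
\end{corollary}

\begin{proof}
Since $\gamma$ acts trivially, $Z$ acts through a circle, namely its quotient by the kernel of its action. Suppose that $z\in Z$ fixes a point $y$. The group $Z\cap\Delta_y$ is discrete and contains $\gamma$, so some positive power of $z$ acts trivially. Then $\lambda(z,y)$ is a positive root of unity, hence equal to $1$. By Proposition~\ref{pro:rigid}, $z$ acts trivially. So the circle acts freely.

The action of $N/Z$ on the quotient manifold is locally free. The splitting, its exponential estimates and the orientation are $Z$-invariant, so they descend.
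\end{proof}

\subsection{Reduction to an abelian group}

\begin{theorem}\label{th:abelian}
The action $\phi$ is a Nil-extension over a codimension one Anosov action of $N/[N,N]$ with oriented unstable bundle.
\end{theorem}

\begin{proof}
We argue by induction on $k$. There is nothing to prove if $N$ is abelian. Otherwise, take a periodic point $p$ (Lemma~\ref{le:closing}). The lattice $\Delta_p$ (Proposition~\ref{pro:compact}) is not abelian, by (N2). Let $\gamma\neq e$ belong to the last nontrivial term of its lower central series. Then $\gamma$ is central in $\Delta_p$, hence in $N$. Moreover $\gamma\in[\Delta_p,\Delta_p]$, and $\lambda(\cdot,p)$ is a morphism to an abelian group, so $\lambda(\gamma,p)=1$. Corollary~\ref{cor:circle} applies, with $Z\subset[N,N]$. We conclude by the induction hypothesis for $N/Z$ and Remark~\ref{rk:submersion}.
\end{proof}

\subsection{Reduction to a flow}

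\begin{theorem}\label{th:flow}
If $n=2$, then $\phi$ is a Nil-extension over an Anosov flow on a closed $3$-manifold.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:abelian}, we may assume that $N=\RR^k$. By Corollary~\ref{cor:circle} and induction, it is enough to show that if $k\geq2$, then some nontrivial element fixes a point with $\lambda=1$.

Let $R$ be a minimal set of $\cF^s$, and let $p\in R$ be periodic. The leaf $\cF^s(p)$ meets $\cF^{uu}(p)$ at some point $z\neq p$. Otherwise its closure $R$ would be a single plaque near $p$. Every leaf of $R$ is dense in $R$, so it would contain this plaque, and $R$ would be a closed leaf, contrary to Remark~\ref{rk:closed}.

We have $z\in\cF^{ss}(q)$ for some $q\in Np$, and $\Delta_q=\Delta_p\simeq\ZZ^k$. By Lemma~\ref{le:linear}, this group acts linearly on both $\cF^{uu}(p)$ and $\cF^{ss}(q)$. Both coordinates are onto $\RR$, because $\Delta_p$ meets $\cS$. Let $\lambda'(\gamma)$ be the eigenvalue of $\gamma$ on $E^{ss}_q$, and consider the morphism
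$$\chi:\Delta_p\to\RR^2,\qquad \chi(\gamma)=\big(\log\lambda(\gamma,p),\ \log|\lambda'(\gamma)|\big).$$

Suppose that $\lambda(\cdot,p)$ is injective. The image of $\chi$ has rank $k\geq2$, so it is either non-discrete or a lattice. In both cases it has infinitely many points in the quadrant $]-\infty,1]^2$. The corresponding points $\gamma z$ are pairwise distinct, since $z\neq p$. They all lie in the intersection of a compact arc of $\cF^{uu}(p)$ with a compact arc of $\cF^{ss}(q)$. But these two arcs are nowhere tangent, so their intersection is finite. This contradiction shows that $\lambda(\cdot,p)$ has a nontrivial kernel, as required.
\end{proof}

\subsection{The non-orientable case}\label{sub:nonor}

Suppose now that $E^{uu}$ is not orientable. Let $\widehat M$ be its orientation cover, with deck involution $\tau$. The action lifts to $\widehat M$ and commutes with $\tau$. Let $H$ be the fiber group given for $\widehat M$ by Theorem~\ref{th:abelian} (respectively, when $n=2$, by Theorem~\ref{th:flow}).

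\begin{proposition}\label{pro:nonor}
The action on $M$ is a Nil-extension over an Anosov action of an abelian group (respectively, over an Anosov flow) if and only if no element of $H$ fixes a point of $M$ and reverses $E^{uu}$ there.
\end{proposition}

\begin{proof}
The condition says exactly that the involution induced by $\tau$ on the manifold $H\backslash\widehat M$ has no fixed point. If it holds, then $H\backslash M$ is a closed manifold, the induced action on it is Anosov of codimension one, and $M\to H\backslash M$ is a submersion. Remark~\ref{rk:submersion} applies.

Conversely, let $\phi$ be a Nil-extension of the stated kind, with fiber group $H'$, and let $h\in H'$ fix $x$. By continuity of the lattices, each point near $x$ is fixed by an element of $H'$ near $h$. So $h$ preserves the local $H'$-orbits near $x$, and $\lambda(h,x)=1$. It remains to check that $H\subset H'$. In the first case this is clear, since $H=[N,N]$. In the second case, take a periodic point $p$. By (N2), the nonzero morphism $\log|\lambda(\cdot,p)|$ on $\Delta_p$ extends to $N$. The extension vanishes on a lattice of $H$ and on a lattice of $H'$, so both of these codimension one subgroups are equal to its kernel.
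\end{proof}

\begin{example}\label{ex}
Let $N$ be the Heisenberg group, that is, $\RR^3$ with the product
$$(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+xy').$$
Let $\Delta$ be the lattice $\ZZ\times\ZZ\times\frac12\ZZ$, and let $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, with eigenvalues $\sigma^{\pm1}$. The formula $\rho(x,y,z)=(-1)^{2z}A^x$ defines a morphism $\rho:\Delta\to\mathrm{SL}(2,\ZZ)$. Let $M$ be the quotient of $N\times\TT^2$ by the relations $(g,v)\sim(g\delta^{-1},\rho(\delta)v)$, for $\delta\in\Delta$. It is a closed orientable $5$-manifold, on which $N$ acts locally freely by left multiplication.

The eigendirections of $A$ define two invariant line bundles on $M$. Over $g=(x,y,z)$, give them the norms $\sigma^{\pm x}|\cdot|$. These norms descend to $M$, and $a=(1,0,0)$ multiplies them by $\sigma^{\pm1}$. So the action is Anosov of codimension one, with $n=2$.

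The element $(0,0,\frac12)$ of $[N,N]$ sends $[e,v]$ to $[e,-v]$. It fixes $[e,0]$ and reverses $E^{uu}$ there. By Proposition~\ref{pro:nonor}, the action is not a Nil-extension over any abelian Anosov action, and in particular not over a flow. The space of $[N,N]$-orbits is an orbifold.
\end{example}

The use of $-\mathrm{Id}$ here is modeled on the partially hyperbolic examples with Seifert center foliation of \cite{BW}. In that setting, Bohnet \cite{bohnet} proved that a uniformly compact center foliation has no holonomy when the unstable bundle is an oriented line bundle.

\end{document}
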